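\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Fb}{\overline{\mathcal{F}}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Prd}{\mathscr{P}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PU}{PU}
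\DeclareMathOperator{\Un}{U}

\title{Moduli of Symmetric Cubic Threefold Bundles and a Compact Ball Quotient of Dimension Five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the complement of an explicit hypersurface of degree $21$ in $\PP^5$ is an arrangement complement in a compact arithmetic quotient of the five-dimensional complex ball. The isomorphism is the period map of a family of symmetric fourfolds fibered in cubic threefolds over the Fermat elliptic curve. We also construct the whole ball quotient by geometric invariant theory. The compact ball quotients previously described by period maps have dimension at most four. The main tool is an estimate of Hodge norms in terms of binary forms, proved in the appendix.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Few ball quotients have an explicit description as moduli spaces. Deligne and Mostow (\cite{DM}, \cite{Mos}, see also \cite{Thu}) found examples of dimension up to nine among moduli spaces of points on the line. Later examples come from curves of genus three and four (\cite{Kon00}, \cite{Kon02}), from cubic surfaces and threefolds (\cite{ACT02}, \cite{ACT11}, \cite{LS}), and from reflection arrangements (\cite{CHL}). Recently Engel (\cite{Eng}) reached dimension twelve with a family of Calabi--Yau threefolds. All of these examples of dimension at least five have cusps. The largest compact one is the Deligne--Mostow quotient with weights $(2,2,2,2,2,7,7)/12$, which has dimension four. To our knowledge, it has been open whether a compact ball quotient of higher dimension admits such a description. In this paper we give one in dimension five.

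Let $E=\{y_1^3+y_2^3+y_3^3=0\}\subset\PP^2$. The forms $a_j=y_j^3$ span the space $S$ of linear forms on the line $\PP^1=E/\mu_3^2$. For $b=(b_1,b_2,b_3)\in S^3$, consider the fourfold
\begin{equation}\label{eq:Y}
Y_b\colon\quad w^2z=x_1^3+x_2^3+x_3^3+z^2(y_1b_1x_1+y_2b_2x_2+y_3b_3x_3)
\end{equation}
in a $\PP^4$-bundle over $E$. The group $A=\mu_3^2\times\mu_4$ acts on $Y_b$, and we single out a character $\zeta$ of $A$ of order $12$ (see section \ref{sec:period}). Put $q_j=a_jb_j^3$ and
\begin{equation}\label{eq:Delta}
P=\sum_j q_j^2-2\sum_{j<k}q_jq_k,\qquad R_j=\Res(b_j,q_k-q_l),\qquad \Delta=\frac{\Disc(P)}{(R_1R_2R_3)^3},
\end{equation}
where $(j,k,l)$ is a cyclic permutation of $(1,2,3)$. Write $\PP^5=\PP(S^3)$. Our first result is:

\begin{thm}[Main Theorem 1]\label{main1}
\begin{enumerate}[(i)]
\item For general $b$, the eigenspace $H^4(Y_b)_\zeta$ has signature $(5,1)$. Its monodromy group $\Gamma\subset\PU(5,1)$ is a cocompact arithmetic lattice, attached to a Hermitian form over $\QQ(\mu_{12})$.
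\item The function $\Delta$ is an irreducible form of degree $21$ in $b$. The monodromy around $Z(\Delta)$ is a complex reflection of order two.
\item The period map is an algebraic isomorphism $\Prd\colon\PP^5-Z(\Delta)\cong\Gamma\bs(\B^5-\Ha)$, where $\Ha$ is a $\Gamma$-invariant hyperplane arrangement.
\end{enumerate}
\end{thm}

To describe the rest of the ball quotient, we use four binary forms of degree $24$:
\begin{equation}\label{eq:Psi}
\Psi=(a_1a_2a_3)^4J,\qquad J=(q_1q_2q_3,\ q_1P,\ q_2P,\ q_3P).
\end{equation}
They define a generically finite rational map from $\PP^5$ to its image in $Q=\PP(\CC^4\otimes\Sym^{24}S)/\!/\SL(S)$. Let $\Fb$ be the normalization of the closure of this image in the field $\CC(\PP^5)$.

\begin{thm}[Main Theorem 2]\label{main2}
The period map extends to an isomorphism of projective varieties $\Fb\cong\Gamma\bs\B^5$.
\end{thm}

The eigenspace period map is set up as it is for $K3$ surfaces in \cite{DK} and for cubic fourfolds in \cite{YZ}. Those varieties have too little cohomology to give a compact quotient of dimension five, see remark \ref{rmk:K3}. The family \eqref{eq:Y} was found by imposing a symmetry of order four on Engel's construction, see remark \ref{rmk:Engel}. Our proofs do not use his results.

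\medskip
\noindent\textbf{Structure of the Paper}: In section \ref{sec:setup} we study the invariant theory of $\Delta$ and $\Psi$, and list the possible boundary divisors. In section \ref{sec:period} we compute the local monodromy and the Hodge numbers of the family. In section \ref{sec:comp} we extend the period map to a finite morphism, compute its ramification, and prove the main theorems. In section \ref{sec:related} we relate the result to other constructions. The appendix contains the estimate of Hodge norms.

\medskip
\noindent\textbf{Convention}: We work over $\CC$. We write $i=\sqrt{-1}$ and $\rho=e^{2\pi i/3}$. An \emph{arc} in a variety is a germ of a holomorphic map from the punctured disc with coordinate $s$, meromorphic at $s=0$. We replace $s$ by a root of $s$ when convenient.

\medskip
\noindent\textbf{Notation}:
\begin{enumerate}[]
\item $W$, $G$: the space of six linear forms $(a,b)$, and the group acting on it
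\item $U$: the set of general $b\in S^3$
\item $K$: the group $\mu_3^3/\mu_3$ acting on $\PP^5$, with $\Mb=\Fb/K$
\item $T_c$, $h$: a fiber of $Y_b\to E$, and the squared Hodge norm of a class on it
\item $\omega_b$, $\nu$: a generator of $H^{3,1}(Y_b)_\zeta$, and its squared Hodge norm
\end{enumerate}

\section{General Setup: Triples of Binary Quartics}\label{sec:setup}
\subsection{The Discriminant}
To study degenerations we let the $a_j$ vary too. Let $W=S^6$, with points $(a,b)$. Formulas \eqref{eq:Delta} and \eqref{eq:Psi} make sense on $W$. The group $G=\GL(S)\times(\CC^\times)^3$ acts on $W$, where $u_j\in\CC^\times$ sends $(a_j,b_j)$ to $(u_j^3a_j,u_j^{-1}b_j)$. A function or differential form has \emph{degree} $(d,m)$ if $(g,u)\in G$ multiplies it by $\det(g)^d(u_1u_2u_3)^m$. For example, writing $[\,,]$ for the determinant on $S$, the product $B=[a_1,a_2][a_2,a_3][a_3,a_1]$ has degree $(3,6)$.

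We identify $S^3$ with the subset of $W$ where $a$ is the triple of the introduction. Its $G$-translates fill up $\{B\ne0\}$. The stabilizer of $a$ acts on $S^3$ by scalars and by multiplying each $b_j$ by a cube root of unity. Hence $\CC(W)^G=\CC(\PP^5)^K$ with $K=\mu_3^3/\mu_3$.

We will use the identities
\begin{equation}\label{eq:P}
P=(q_2-q_3)^2-2q_1(q_2+q_3)+q_1^2=\prod_{\pm,\pm}(\sqrt{q_1}\pm\sqrt{q_2}\pm\sqrt{q_3}).
\end{equation}
Let $U\subset S^3$ be the Zariski-open set where $P$ has eight simple zeros, none of which is a zero of $q_1q_2q_3$. It is nonempty. Indeed, $q_2-q_3$ has simple zeros for general $b_2,b_3$, and a small general $b_1$ splits the four double zeros of $(q_2-q_3)^2$.

\begin{lem}\label{lem:Delta}
The function $\Delta$ is a nonzero polynomial on $W$ of degree $(20,12)$. It is homogeneous of degree $21$ in $b$.
\end{lem}
\begin{proof}
The polynomial $R_1=[a_2,b_1][b_2,b_1]^3-[a_3,b_1][b_3,b_1]^3$ is linear in $(a_2,a_3)$ with coprime coefficients. So $R_1,R_2,R_3$ are irreducible, and they are distinct. Near a general point of $Z(R_1)$, take an affine coordinate $t$ on $\PP^1$ with $b_1=t$. By \eqref{eq:P},
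\[
P=(\delta+t\,p_1(t))^2+t^3p_2(t),
\]
where $p_1(0)\ne0$ and $\delta$ is a unit times $R_1$. Two zeros of $P$ have the form $-\delta/p_1(0)+O(|\delta|^{3/2})$. Thus $R_1^3$ divides $\Disc(P)$, and so do $R_2^3$ and $R_3^3$. Finally, $\Disc(P)$ and $R_1R_2R_3$ have degrees $(56,0)$ and $(12,-4)$, and their degrees in $b$ are $84$ and $21$.
\end{proof}

\subsection{Geometric Invariant Theory for Triples of Quartics}
By the Hilbert--Mumford criterion, a tuple of binary forms of degree $24$ is semistable if and only if every common zero has multiplicity at most $12$. It is stable if these multiplicities are less than $12$.

\begin{lem}\label{lem:stable}
The tuple $\Psi(b)$ is stable for all $b\in S^3$ outside a subset of codimension two. The induced map $\PP U\to Q$ has finite fibers.
\end{lem}
\begin{proof}
Outside codimension two, the $b_j$ are nonzero and have no common zero. At any point of $\PP^1$, at most one $a_j$ and two $b_j$ then vanish. So the first entry of $\Psi$ vanishes to order at most $4+1+6=11$.

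For $b\in U$ the entries of $J$ have no common zero. An element of $\SL(S)$ carrying $[\Psi(b)]$ to $[\Psi(b')]$ therefore permutes the zeros of the $a_j$, and lies in a finite group. Moreover $[\Psi(b)]$ determines $(q_1:q_2:q_3)$, which determines $[b]$ up to $K$.
\end{proof}

So $\Fb$ is a normal projective variety birational to $\PP^5$. Both $\Fb$ and $\Mb=\Fb/K$ are finite over $Q$.

The tuple $\Psi$ is zero when $q_1=0$ and $q_2=q_3$. To handle this locus, let $W_1=S^5\times\CC^2$, with points $(a_1,a_2,b_2,\beta,\beta',\kappa,\varepsilon)$, and map it to $W$ by
\begin{equation}\label{eq:W1}
b_1=\varepsilon^2\beta,\qquad a_3=a_2+\varepsilon^3\kappa b_2,\qquad b_3=b_2+\varepsilon^3\beta'.
\end{equation}
Then $\Psi_1=\varepsilon^{-6}\Psi$ is polynomial on $W_1$. With $v=b_2^2(\kappa b_2^2+3a_2\beta')$ and $P'=v^2-4a_1\beta^3q_2$, we have
\begin{equation}\label{eq:Psi1}
\Psi_1|_{\varepsilon=0}=(a_1a_2^2)^4\,(a_1\beta^3q_2^2,\ 0,\ q_2P',\ q_2P').
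\end{equation}
Define $(W_2,\Psi_2)$ and $(W_3,\Psi_3)$ by permuting the indices. Let $W^{ss}$ and $W_j^{ss}$ be the open sets where $\Psi$, respectively $\Psi_j$, is semistable. They are normal and $\Mb$ is finite over $Q$, so their rational maps to $\Mb$ are morphisms.

\begin{prop}\label{prop:divisors}
Every prime divisor of $\Mb$ is dominated by one of the following:
\begin{enumerate}[(a)]
\item a prime divisor of $\PP^5$;
\item a divisor $[a_j,a_k]=0$ in $W^{ss}$;
\item the divisor $\varepsilon=0$ in some $W_j^{ss}$.
\end{enumerate}
\end{prop}
\begin{proof}
We first show that the images of $W^{ss}$ and the $W_j^{ss}$ cover $\Mb$. Any point of $\Mb$ is the limit of an arc $(a,b)$ in $GU$. By semistable reduction, we may act by an arc in $\SL(S)$ so that $[\Psi]$ has a semistable limit. Acting by the $u_j$ and by scalars does not change $[\Psi]$. So we may also assume that $(a,b)$ is holomorphic at $0$, with every $a_j(0)\ne0$ and $b(0)\ne0$. If $J(0)\ne0$, the limit of the arc lies in $W^{ss}$.

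Suppose $J(0)=0$. By \eqref{eq:P}, after permuting the indices, $b_1(0)=0$ and $q_2(0)=q_3(0)\ne0$. Let $n=\min(\ord q_1,2\ord(q_3-q_2))$, and let $q^*$ and $v^*$ be the limits of $s^{-n}q_1$ and $s^{-n/2}(q_3-q_2)$. With $q=q_2(0)$, the limit of $s^{-n}J$ is the nonzero tuple
\[
q\cdot(q^*q,\ 0,\ v^{*2}-4q^*q,\ v^{*2}-4q^*q).
\]
We claim that $a_2(0)$ and $b_2(0)$ are independent. Otherwise $q=\ell^4$ for a linear form $\ell$, and $\ell$ divides $a_2(0)$ and $a_3(0)$. Quartics with a triple zero are isotropic for the invariant symmetric form on $\Sym^4S$, so $q_3+q_2$ is orthogonal to $q_3-q_2$. Hence $v^*$ is orthogonal to $\ell^4$, which means that $\ell$ divides $v^*$. Then $\ell^{13}$ divides the limit of $[\Psi]$, contradicting semistability.

By the claim, we can act by $u_3$ so that $a_3=a_2+\kappa'b_2$ and $b_3=b_2+\beta''$, with $\kappa'(0)=0$ and $\beta''(0)=0$. Take for $\varepsilon$ the power of $s$ with exponent $\min(\frac12\ord b_1,\frac13\ord\kappa',\frac13\ord\beta'')$. The arc lifts to $W_1$, with $(\beta,\beta',\kappa)\ne0$ at $s=0$. The tuple \eqref{eq:Psi1} is nonzero there, so it represents the semistable limit of $[\Psi]$. Thus the lifted arc has its limit in $W_1^{ss}$.

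A prime divisor of $\Mb$ is Cartier at its general point. So it is dominated by a prime divisor of $W^{ss}$ or of some $W_j^{ss}$. Points of $W_j^{ss}$ with $\varepsilon\ne0$ map to $W^{ss}$, and the $G$-invariant divisors meeting $\{B\ne0\}$ come from $\PP^5$. This leaves the three cases listed.
\end{proof}

\section{Period Map for Symmetric Cubic Threefold Bundles}\label{sec:period}
Let $\pi\colon\bP\to E$ be the $\PP^4$-bundle whose fiber coordinates $z,x_j,w$ have weights $0,2,3$ when the $y_j$ have weight $1$. Equation \eqref{eq:Y} defines $Y_b\subset\bP$, with projection $f\colon Y_b\to E$. It is preserved by
\[
g_j\colon(y_j,x_j)\mapsto(\rho y_j,\rho^{-1}x_j),\qquad \gamma\colon(x,w)\mapsto(-x,iw).
\]
Since $g_1g_2g_3=1$, these generate $A\cong\mu_3^2\times\mu_4$. We define $\zeta$ by $\zeta(g_j)=\rho$ and $\zeta(\gamma)=-i$. The group $A$ acts on cohomology by pullback.

\subsection{Local Monodromy}
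In a local trivialization of $\cO_E(1)$, put $c_j=y_jb_j$, so that $c_j^3=q_j$. The fibers of $f$ are the cubic threefolds
\[
T_c\colon\quad F_c:=w^2z-\sum_jx_j^3-z^2\sum_jc_jx_j=0.
\]
They are smooth along $z=0$. On $z=1$, the singular points are given by
\begin{equation}\label{eq:sing}
w=0,\qquad c_j=-3x_j^2,\qquad x_1^3+x_2^3+x_3^3=0.
\end{equation}
By \eqref{eq:P}, $T_c$ is singular if and only if $P=0$. A singular $T_c$ with $c\ne0$ has two singular points, exchanged by $\gamma$. They are nodes if $c_1c_2c_3\ne0$, and of type $A_2$ otherwise. A point satisfying \eqref{eq:sing} is singular on $Y_b$ if and only if $\sum x_jc_j'=0$, where $'$ is the derivative along $E$. When all $x_j\ne0$, this forces $P$ to have a multiple zero on $\PP^1$. In particular $Y_b$ is smooth for $b\in U$.

\begin{prop}\label{prop:monodromy}
The monodromy of $H^4(Y_b)_\zeta$ around a general point of a prime divisor of $S^3$ is trivial, except possibly for one divisor $\mathcal D$. This divisor lies in $Z(\Delta)$, and the monodromy around it has order at most two.
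\end{prop}
\begin{proof}
Let $(p,x)$ be a singular point of $Y_b$ over $p\in E$. If $x=0$, then all $q_j$ vanish at $p$. This is a condition of codimension two on $b$.

Let $I$ be the set of singular points $(b,p,x)$ with $x\ne0$ and $y_1y_2y_3\ne0$ at $p$. At such a point $p$, the six numbers $c_j,c_j'$ are linear coordinates on $S^3$. So $I$ is a bundle of affine planes over the set of $(p,x)$ with $\sum x_j^3=0$, and it is irreducible of dimension five. Let $\mathcal D$ be the closure of its image in $S^3$. A point of $I$ is a node if
\[
x_1x_2x_3\ne0\quad\text{and}\quad\sum_j x_jc_j''\ne\sum_j\frac{c_j'^2}{6x_j}.
\]
The left side of the second condition is affine-linear in $c'$. The right side is a nonzero quadratic form on the plane $\sum x_jc_j'=0$. So the points of $I$ that are not nodes lie over a set of codimension two.

Suppose that $\mathcal D$ is a divisor. It lies in $Z(\Disc P)$ and is invariant under permutation of the indices. As the $R_j$ are coprime, it lies in no $Z(R_j)$. Hence $\mathcal D\subset Z(\Delta)$.

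In the remaining case $x\ne0$ and, say, $y_1=0$ at $p$. Then $x_1=0$ and $b_2^3+b_3^3=0$ at $p$. This defines three hyperplanes in $S^3$, which differ from $\mathcal D$ by symmetry. Near $p$, set $y_2=1$ and use $y_1$ as a coordinate. Then $c_1=y_1b_1$, while $c_2,c_3$ are functions of $y_1^3$. So for general $b$ on these hyperplanes, the singular points are nodes fixed by $g_1$. Since $g_1$ has order three, it fixes their vanishing cycles. These cycles are therefore orthogonal to $H^4(Y_b)_\zeta$. The proposition now follows from the Picard--Lefschetz formula.
\end{proof}

\subsection{Hodge Numbers}
Let $\omega_E$ be a nonzero holomorphic form on $E$, and let $\Omega$ be the standard projective volume form in $z,x,w$. Define the Griffiths residues
\[
\eta_c=\Res\frac{z\,\Omega}{F_c^2}\in H^{2,1}(T_c),\qquad
\omega_b=\Res\frac{y_1y_2y_3\,z\,\omega_E\wedge\Omega}{F_c^2}\in H^4(Y_b,\CC).
\]

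\begin{prop}\label{prop:hodge}
Let $b\in U$. The space $H^4(Y_b)_\zeta$ is the sum of $H^{3,1}(Y_b)_\zeta=\CC\omega_b$ and a five-dimensional space of type $(2,2)$. The eigenspaces of $\zeta^5$ and $\zeta^7$ are of type $(2,2)$.
\end{prop}
\begin{proof}
Write $Y=Y_b$. The fibers of $f$ are Fano, so $H^{4,0}(Y)=0$. Consider the exact sequences
\[
0\to\Omega^4_\bP\to\Omega^4_\bP(\log Y)\to\Omega^3_Y\to0,\qquad
0\to\Omega^4_\bP(\log Y)\to\Omega^4_\bP(Y)\to K_\bP(2Y)|_Y\to0.
\]
By Bott's formula, all direct images of $\Omega^4_\bP(Y)$ and $K_\bP(Y)$ under $\pi$ vanish, and $R^k\pi_*\Omega^4_\bP=0$ for $k\le2$. Hence $f_*\Omega_Y^3=0$ and
\begin{equation}\label{eq:R1}
R^1f_*\Omega^3_Y\cong\pi_*K_\bP(2Y)=\cO_E(3)z\oplus\bigoplus_j\cO_E(1)x_j\oplus\cO_Ew.
\end{equation}
The residue identifies $H^{3,1}(Y)$ with the global sections of this bundle. The form $\omega_E\wedge\Omega/F_c^2$ is fixed by the $g_j$ and multiplied by $-i$ by $\gamma$. So $\gamma$ acts on the three kinds of summand by $-i$, $i$ and $1$. The only monomial section on which all $g_j$ act by the same nontrivial scalar is $y_1y_2y_3z$. Thus among the four conjugates $\zeta,\zeta^5,\zeta^7,\zeta^{11}$, only $\zeta$ occurs in $H^{3,1}(Y)$, and it occurs once.

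It remains to show $\dim H^4(Y)_\zeta=6$. Let $\iota\colon E^\circ\to E$ be the complement of the $9\cdot8=72$ zeros of $P$. Let $\VV$ be the $(-i)$-eigenspace of $\gamma$ in $R^3f_*\CC|_{E^\circ}$. The space $H^{2,1}(T_c)$ consists of the residues of $\ell\,\Omega/F_c^2$ with $\ell$ linear. So $\VV$ has rank four, and is spanned by $\eta_c$ and the complex conjugates of the residues with $\ell=x_j$.

The two nodes of a singular fiber impose independent conditions on linear forms. So this fiber has fourth Betti number one, and its vanishing cycles are independent (\cite{Cyn}). In particular $\gamma$ acts trivially on $R^kf_*\CC$ for $k\ne3$. The Leray spectral sequence and the local invariant cycle theorem give
\begin{equation}\label{eq:Leray}
H^4(Y)_\zeta=H^1(E,\iota_*\VV)_\zeta.
\end{equation}
The element $\gamma^2$ fixes each node and reverses its vanishing cycle. So $\gamma$ has eigenvalues $\pm i$ on the span of the two vanishing cycles, and $\iota_*\VV$ has stalks of dimension three at the $72$ points.

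Next we show that $\VV$ and $\overline\VV$ have no nonzero flat section. Otherwise the global invariant cycle theorem gives $\sigma\in H^{2,1}(Y)$, nonzero on the smooth fibers, with $\gamma^*\sigma=\pm i\sigma$. The products with $\sigma$ and $\overline\sigma$ define maps $K_E\to R^1f_*\Omega^3_Y\to R^3f_*\Omega^4_Y=K_E$ whose composition is a nonzero constant. This is impossible, since the $(\pm i)$-parts of \eqref{eq:R1} are ample. By duality, $H^0(E,\iota_*\VV)=H^2(E,\iota_*\VV)=0$. It follows that $\dim H^1(E,\iota_*\VV)=72$.

Each $g_j^{\pm1}$ fixes three points of $E$, and has eigenvalues $\rho,\rho,\overline\rho,\overline\rho$ on $\VV$ at each of them. By the Lefschetz formula its trace on $H^1(E,\iota_*\VV)$ is $6$. The other two nontrivial elements of $\mu_3^2$ act freely on $E$ and have trace $0$. So the multiplicity of $\zeta$ is $\frac19(72+3\cdot6(\rho+\overline\rho))=6$.
\end{proof}

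The four eigenspaces are primitive, because $\gamma$ acts trivially on $H^6(Y_b)$. By the Hodge--Riemann relations, the intersection form has signature $(5,1)$ on the $\zeta$-eigenspace and is definite on the $\zeta^5$-eigenspace. Let $\Lambda$ be the lattice of integral classes in the sum of the four eigenspaces. It is a Hermitian $\ZZ[\mu_{12}]$-module of rank six. It is definite at one real place, hence anisotropic. By \cite{BH}, $\PU(\Lambda)$ is a cocompact lattice acting on the ball $\B^5$ of negative lines in the $\zeta$-eigenspace.

The substitution $(x,w)\mapsto(u^2x,u^3w)$ identifies $Y_b$ with $Y_{u^4b}$. It shows that $\omega_b$ is homogeneous of degree $-3/4$ in $b$, in a flat trivialization. We obtain a monodromy group $\Gamma\subset\PU(\Lambda)$ and a period map
\[
\Prd\colon\PP U\to\Gamma\bs\B^5,\qquad [b]\mapsto[\omega_b].
\]

\subsection{The Hodge Norm}
The squared Hodge norm of $\eta_c$ depends only on $q=(c_1^3,c_2^3,c_3^3)$. We denote it by $h(q)$. The same substitution shows $h(uq)=|u|^{-1/2}h(q)$.

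Under \eqref{eq:Leray}, the class $\omega_b$ is represented by the $\VV$-valued holomorphic form $y_1y_2y_3\,\omega_E\otimes\eta_c$. This form is square integrable by lemma \ref{lem:h}. By Zucker's theorem (\cite{Zuc}), $H^1(E,\iota_*\VV)$ and its intersection form are computed by square integrable forms. Also $y_1y_2y_3\,\omega_E$ is a constant multiple of $(a_1a_2a_3)^{-1/3}dt$. So the squared Hodge norm of $\omega_b$ is a constant multiple of
\begin{equation}\label{eq:nu}
\nu(a,b)=\int_\CC|a_1a_2a_3|^{-2/3}\,h(q(t))\,|dt|^2.
\end{equation}
This formula defines $\nu$ on all of $GU$. It transforms as the squared absolute value of a function of degree $(-1,-1)$. The following estimate is proved in the appendix.

\begin{thm}\label{thm:norm}
Take an arc in $GU$, and suppose that $s^{-n}\Psi$ has a semistable limit at $s=0$. Then $\nu=|s|^{-n/6+o(1)}$ along the arc.
\end{thm}

\section{Compactifications}\label{sec:comp}
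\subsection{Extension of the Period Map}
\begin{prop}\label{prop:finite}
The group $\Gamma$ has finite index in $\PU(\Lambda)$. The period map extends to a finite surjective morphism $\Fb\to\Gamma\bs\B^5$.
\end{prop}
\begin{proof}
Take $k$ sufficiently divisible. Choose automorphic forms $f_j$ of weight $k$ that embed $\PU(\Lambda)\bs\B^5$ in a projective space. We regard them as $\Un(\Lambda)$-invariant functions of degree $-k$ on the cone of negative vectors. The functions $\varphi_j(b)=f_j(\omega_b)$ are holomorphic on $U$ and homogeneous of degree $3k/4$. The ball quotient is compact, so
\begin{equation}\label{eq:compare}
\sum_j|\varphi_j|^2\asymp\nu^{-k}.
\end{equation}
By lemma \ref{lem:stable} and theorem \ref{thm:norm}, we have $\nu=|s|^{o(1)}$ on every disc transverse to a divisor of $S^3$ at a general point. So the $\varphi_j$ extend to $S^3$, and they are polynomials.

Choose invariants $\sigma_l$ of degree $k/12$ that embed $Q$. The polynomials $\sigma_l(\Psi(b))$ also have degree $3k/4$. Given an arc in $U$, act by an arc in $\SL(S)$ so that $s^{-n}\Psi$ has a semistable limit for some $n$. This changes neither $\nu$ nor $\sigma_l(\Psi)$. Theorem \ref{thm:norm} and \eqref{eq:compare} give
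\[
\min_j\ord\varphi_j=\frac{nk}{12}=\min_l\ord\sigma_l(\Psi).
\]
Hence on the open set $\sigma_l\ne0$ of the normal variety $\Fb$, the rational functions $\varphi_j/\sigma_l(\Psi)$ have no poles and no common zeros. So the $\varphi_j$ generate the ample line bundle pulled back from $Q$. They define a finite morphism $\Fb\to\PU(\Lambda)\bs\B^5$, which is surjective by dimension.

This morphism is a finite unramified cover over a Zariski-open set, so the monodromy group $\Gamma$ has finite index. By normality, the morphism lifts to $\Gamma\bs\B^5$.
\end{proof}

\subsection{The Jacobian of the Periods}
Let $\Jac$ be the Jacobian determinant of the multivalued map $b\mapsto\omega_b$ from $U\subset\CC^6$ to $H^4(Y_b)_\zeta\cong\CC^6$.

\begin{prop}\label{prop:jac}
The function $\Jac^2\Delta$ is a nonzero constant on $U$, and $\Delta$ is irreducible on $S^3$. The multivalued period map extends to a local isomorphism from $\PP^5-Z(\Delta)$ to $\B^5$. The monodromy around $Z(\Delta)$ is a reflection of order two.
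\end{prop}
\begin{proof}
The group $\pi_1(U)$ is generated by meridians, so $\Jac^2$ is single-valued by proposition \ref{prop:monodromy}. It is nonzero by proposition \ref{prop:finite}. It is homogeneous of degree $2\cdot6\cdot(-\frac34-1)=-21$.

Let $s=0$ be a local equation of a prime divisor of $S^3$ at a general point. Let $m\le2$ be the order of the monodromy around it. The period map is a bounded function of $s^{1/m}$ and the other coordinates. So it extends holomorphically, with values in $\B^5$ by the maximum principle. As $\nu=|s|^{o(1)}$, the vector $\omega_b$ also extends, as a negative vector. Therefore $\Jac^2$ has at most a simple pole along $\mathcal D$, and no other poles.

Since $\mathcal D\subset Z(\Delta)$, the function $\Jac^2\Delta$ is holomorphic on $S^3$. It has degree zero, so it is constant. Comparing poles, the divisor of $\Delta$ is $\mathcal D$ with multiplicity one. By Hartogs' theorem, $\omega_b$ extends locally to all of $S^3-Z(\Delta)$ as a negative vector, and its Jacobian does not vanish. At a general point of $Z(\Delta)$, the period map is a local isomorphism in the coordinate $\sqrt\Delta$. This gives the last assertion.
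\end{proof}

Let $\Omega_W$ be the contraction of the standard volume form of $W$ with seven vector fields generating the action of $G$. It is a $5$-form of degree $(6,4)$.

\begin{lem}\label{lem:volume}
Up to a constant factor, the invariant volume form of $\B^5$ pulls back to
\begin{equation}\label{eq:vol}
|\Delta|^{-1}\,|B|^{-4/3}\,\nu^{-6}\,|\Omega_W|^2
\end{equation}
on $GU$. In particular it descends to $\Mb$.
\end{lem}
\begin{proof}
The form \eqref{eq:vol} is horizontal. It is $G$-invariant, because
\[
-(20,12)-\tfrac43(3,6)+12(1,1)+2(6,4)=(0,0).
\]
On $S^3$, the function $B$ is constant and $\Omega_W$ is a multiple of the standard projective volume form $\Omega_{\PP^5}$. The volume form of the ball pulls back to a multiple of $|\Jac|^2\nu^{-6}|\Omega_{\PP^5}|^2$. Now apply proposition \ref{prop:jac}.
\end{proof}

\subsection{Cone Angles}
Consider a five-dimensional manifold mapping to $\Mb$, and a divisor $s=0$ on it. We say that the divisor has \emph{angle} $e$ if the form \eqref{eq:vol} has density $|s|^{2e-2+o(1)}$ on a general transverse disc. If one divisor maps onto another with ramification index $r$, then the angle of the first is $r$ times that of the second.

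Let $D$ be a prime divisor of $\Fb$. At a general point of $D$, the finite map $\Prd$ has the form
\begin{equation}\label{eq:local}
u^m=s^r,
\end{equation}
where $u$ is a local coordinate on $\B^5$ and $m$ is the order of the local stabilizer in $\Gamma$. The angle of $D$ is $r/m$. In particular, all prime divisors of $\Fb$ and $\Mb$ have positive angles. The next statement corresponds to the integrality condition of \cite{DM}.

\begin{prop}\label{prop:angles}
The angle of every prime divisor $D$ of $\Fb$ is the reciprocal of an integer. If $D$ does not come from a divisor of $\PP^5-Z(\Delta)$, then its image $D_0\subset\Mb$ has angle at most $1/2$.
\end{prop}
\begin{proof}
The ramification index of $\Fb\to\Mb$ along $D$ is $1$ or $3$. We go through the cases of proposition \ref{prop:divisors} for $D_0$.

In case (a), the angle of $D$ is $1/2$ if $D=Z(\Delta)$, and $1$ otherwise.

For the other two cases, fix pairwise independent forms $a_1,a_2,b_2$. Let $\Sigma\cong\CC^5$ be the subset of $W$ where $a_3=a_2+\tau b_2$, with coordinates $(\tau,b_1,b_3)$. It meets the general $G$-orbit of $W$, and the general $G$-orbit of the divisor $[a_2,a_3]=0$. The subgroup $u_3=1$ of $G$ acts on $(a_1,a_2,b_2)$ with finite stabilizer, and $u_3$ rescales the coefficient of $a_2$ in $a_3$. So $\Omega_W$ restricts to a nonzero constant multiple of the standard volume form of $\Sigma$. Near $\tau=0$, the density of \eqref{eq:vol} on $\Sigma$ is therefore comparable to
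\begin{equation}\label{eq:density}
|\Delta|^{-1}|\tau|^{-4/3}\nu^{-6}.
\end{equation}

In case (b), we may assume that $\tau=0$ dominates $D_0$. Here $\nu=|\tau|^{o(1)}$ by theorem \ref{thm:norm}. So $\tau=0$ has angle $\frac13-\frac12\ord_\tau\Delta$. This is positive, hence equal to $\frac13$. Thus $D_0$ has angle $\frac1{3r}$ for some integer $r$, and $D$ has angle $\frac1{3r}$ or $\frac1r$.

In case (c), we may assume that $j=1$. Use coordinates $(\varepsilon,\theta,\kappa,\beta')$, mapping to $\Sigma$ by \eqref{eq:W1} with $\beta=a_2+\theta b_2$. A general point of $\{\varepsilon=0\}\subset W_1$ can be brought to this form by $G$ and by rescaling $\varepsilon$. So the divisor $\varepsilon=0$ of this chart dominates $D_0$. The map to $\Sigma$ has Jacobian of order $12$ in $\varepsilon$, and $\tau=\varepsilon^3\kappa$. Theorem \ref{thm:norm} with $n=6$ gives $\nu=|\varepsilon|^{-1+o(1)}$. By \eqref{eq:density}, the angle $e$ of $\varepsilon=0$ satisfies
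\[
2e-2=24-4+6-\ord_\varepsilon\Delta.
\]
We now bound $\ord_\varepsilon\Delta$. From \eqref{eq:W1}, the orders of $R_1,R_2,R_3$ are $11,6,6$. The octic $\varepsilon^{-6}P$ has polynomial coefficients, and $\Disc(P)=\varepsilon^{84}\Disc(\varepsilon^{-6}P)$. Take the coordinate $t$ with $b_2=t$, and let $\alpha$ and $\alpha'$ be the values of $a_1\beta^3$ and $a_2$ at $t=0$. By \eqref{eq:P},
\[
\lim_{\varepsilon\to0}\varepsilon^{-12}P(\varepsilon^2t)=\alpha^2-4\alpha\alpha't^3.
\]
So three zeros of $P$ are $O(\varepsilon^2)$, and $\Disc(\varepsilon^{-6}P)$ has order at least $12$. Hence
\[
\ord_\varepsilon\Delta\ge84+12-3(11+6+6)=27.
\]
Since $e>0$, equality holds and $e=\frac12$. The substitution $\varepsilon\mapsto\rho\varepsilon$ only multiplies $b_1$ by a cube root of unity. So the map from the chart to $\Mb$ has ramification index divisible by three along $\varepsilon=0$. Thus $D_0$ has angle $\frac1{6r}$ for some integer $r$, and $D$ has angle $\frac1{6r}$ or $\frac1{2r}$.
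\end{proof}

\begin{proof}[Proof of theorem \ref{main2}]
Take a torsion-free normal subgroup $\Gamma'\subset\Gamma$ of finite index. Let $N$ be the normalization of the fiber product of $\Fb$ and $\Gamma'\bs\B^5$ over $\Gamma\bs\B^5$. Since $\Gamma$ is the monodromy group, $N$ is irreducible and $\pi_1(N)\to\Gamma'$ is surjective.

By proposition \ref{prop:angles}, $r$ divides $m$ in \eqref{eq:local}. So the finite map $N\to\Gamma'\bs\B^5$ is unramified in codimension one. Its target is smooth, hence it is \'etale by purity of the branch locus. A connected \'etale cover that is surjective on fundamental groups is an isomorphism. Dividing by $\Gamma/\Gamma'$, we get $\Fb\cong\Gamma\bs\B^5$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main1}]
Parts (i) and (ii) follow from propositions \ref{prop:hodge}, \ref{prop:finite} and \ref{prop:jac}. The morphism $\PP^5-Z(\Delta)\to\Gamma\bs\B^5$ is quasi-finite by proposition \ref{prop:jac}, and birational by theorem \ref{main2}. By Zariski's main theorem it is an open embedding. Its image is affine, so the complement is a union of divisors.

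The transformation $b_j\mapsto\rho b_j$ lifts to the family by $x_j\mapsto\rho^{-1}x_j$, and this lift commutes with $A$. So $K$ acts through isometries of the ball, and $\Mb=\widehat\Gamma\bs\B^5$ for a lattice $\widehat\Gamma$ containing $\Gamma$. By proposition \ref{prop:angles}, each divisor of the complement has angle less than one in $\Mb$. It is therefore the image of the mirror of a reflection in $\widehat\Gamma$. This proves (iii).
\end{proof}

\section{Consequences and Related Constructions}\label{sec:related}
Hirzebruch constructed compact ball quotient surfaces as covers of the plane branched along lines (see \cite{BHH}). The group $\Gamma'$ above gives a five-dimensional analogue, with an irreducible branch divisor.

\begin{cor}
The compact ball quotient $\Gamma\bs\B^5$ is rational. The compact complex hyperbolic manifold $\Gamma'\bs\B^5$ is birational to a Galois cover of $\PP^5$ that is branched only along $Z(\Delta)$, with ramification index two.
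\end{cor}

\begin{rmk}\label{rmk:K3}
The Hodge structure $\Lambda$ has Hodge numbers $(1,22,1)$, so it is of $K3$ type and has rank $24$. This is the least rank from which an eigenspace can give a compact ball quotient of dimension at least five. Indeed, an indefinite Hermitian form of rank at least three over an imaginary quadratic field is isotropic, so the cyclotomic field must have degree at least four. The primitive cohomology of a $K3$ surface or a cubic fourfold has rank at most $22$.
\end{rmk}

\begin{rmk}\label{rmk:Engel}
Engel's family (\cite{Eng}) is parametrized by Lagrangian subspaces of $(\Sym^3\CC^2)^{\oplus3}$ modulo $\SL(2)^3$. Let $\mathrm{diag}(i,-i)$ act in all three factors. One component of its fixed locus is a Grassmannian $\mathrm{Gr}(2,6)$, and its quotient by the centralizer is birational to $W/G$. This component lies in Engel's discriminant, so his birational Torelli theorem does not apply to it. We have not proved a comparison between the two period maps. Nor have we determined the index of $\Gamma$ in $\PU(\Lambda)$; as in \cite{DM}, our Torelli theorem is relative to the monodromy group.
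\end{rmk}

\appendix
\section{Hodge Norms and Binary Forms}
We first estimate the norm on a fiber, and then integrate over the base.

\subsection{The Norm on a Cubic Threefold}
For $q\in\CC^3$, define $P$ and $J$ by \eqref{eq:Delta} and \eqref{eq:Psi}. Put $\varpi=|P|/|q|^2$. This is a bounded function on $\PP^2$.

\begin{lem}\label{lem:h}
For every $\delta>0$ there is a constant $C$ such that, whenever $P\ne0$,
\[
C^{-1}\varpi^{\delta}\le h(q)\,|J|^{1/6}\le C\varpi^{-\delta}.
\]
\end{lem}
\begin{proof}
All three terms are invariant under scaling. So it suffices to work near a point $c^0\ne0$ with $T_{c^0}$ singular. Pass to a log resolution of $P=0$, and cover the complement of the divisor by finitely many sectors. On each sector, the Hodge norms of a flat basis and of its dual basis are bounded by a power of $|\log|P||$ (\cite{CKS}, \cite{Kas}). So we must show that the largest period of $\eta_c$ over a flat basis is comparable to $|J|^{-1/12}$, up to such powers.

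The hyperplane section $z=0$ is a cone over a plane cubic, and $\gamma$ acts trivially on its cohomology. So only cycles in the affine part $z=1$ matter. Extend such a cycle $\sigma$ to the threefolds $w^2=\sum(x_j^3+c_jx_j)+v$, and put
\[
\Pi_\sigma(c,v)=\int_\sigma w\,dx_1dx_2dx_3.
\]
The period of $\eta_c$ over $\sigma$ is a constant multiple of $\partial_v^2\Pi_\sigma(c,0)$. The function $\Pi_\sigma$ is bounded on sectors. See \cite[Chapters 10--12]{AGV} for these facts and for the local period computations below.

Suppose that $T_{c^0}$ has two nodes. Then $J\ne0$ at $c^0$. Let $d_1,d_2$ be the two critical values of $\sum(x_j^3+c_jx_j)+v$ that vanish at $(c^0,0)$. On the $k$-th vanishing cycle, $\Pi$ is $d_k^2$ times a unit. By the Picard--Lefschetz formula and boundedness, every $\Pi_\sigma$ has the form $\phi_0+\sum_k\phi_kd_k^2\log d_k$ with holomorphic $\phi_k$. So the periods of $\eta_c$ grow at most logarithmically, and the vanishing periods are units, as required.

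Suppose that $T_{c^0}$ has two $A_2$ points, say with $c_1^0=0$. By the Morse lemma, near each of them the equation becomes
\[
w^2=x^3+c_1x+d+\xi_2^2+\xi_3^2,
\]
where $d-v$ is a unit times $q_2-q_3$. Put $r=\max(|c_1|^{1/4},|d|^{1/6})$. On $v=0$ we have $|J|\asymp r^{12}$, by \eqref{eq:P}.

The intersection form is nondegenerate on the span of the vanishing cycles. For $\sigma$ orthogonal to this span, $\Pi_\sigma$ is single-valued and bounded, hence holomorphic. The vanishing cycles of each point correspond to cycles on the elliptic curve $y^2=x^3+c_1x+d$. The relative Brieskorn module of $A_2$ is free on $1$ and $x$. So for a vanishing cycle $\sigma$,
\[
\partial_v\Pi_\sigma=\phi_0\oint y\,dx+\phi_1\oint xy\,dx,
\]
where $\phi_0,\phi_1$ are holomorphic and $\phi_0$ is a unit. With $I_k=\oint x^kdx/y$, we have
\[
\oint y\,dx=\tfrac35dI_0+\tfrac25c_1I_1,\qquad\oint xy\,dx=-\tfrac2{21}c_1^2I_0+\tfrac37dI_1.
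\]
Hence $\partial_v^2\Pi_\sigma=\psi_0I_0+\psi_1I_1$, with $\psi_0,\psi_1$ holomorphic and $\psi_0$ a unit. The integrals $I_0$ and $I_1$ scale as $r^{-1}$ and $r$. On the compact set $r=1$ the elliptic curve has at most a node. There both integrals grow at most logarithmically, and the covolume of the lattice of periods $I_0$ is bounded below. So the largest period of $\eta_c$ is comparable to $r^{-1}\asymp|J|^{-1/12}$, up to logarithmic factors.
\end{proof}

\subsection{The Norm along an Arc}
\begin{proof}[Proof of theorem \ref{thm:norm}]
We measure binary forms, and integrate over $\PP^1$, with the Fubini--Study metric. Put $\Theta_s=|s^{-n}\Psi|^{-1/6}$. Formula \eqref{eq:nu} reads
\[
|s|^{n/6}\nu=\int_{\PP^1}\Theta_s\cdot h(q)|J|^{1/6}.
\]
Let $P_s$ be the multiple of $P$ by a power of $s$ that has a nonzero limit $P_0$. There is $M>0$ such that $\varpi\ge|s|^M|P_s|$ for small $s$.

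On a fixed disc away from the zeros of $P_0$, the function $\Theta_s$ is bounded below. So lemma \ref{lem:h} bounds the integral below by a constant times $|s|^{M\delta}$, for every $\delta>0$.

For the upper bound, put $L(p)=\int\Theta_s^p$. By semistability, near each point of $\PP^1$ some entry of $s^{-n}\Psi$ is a unit times a monic polynomial of degree at most $12$. By H\"older's inequality, $L(p)$ is bounded as $s\to0$ for each $p<1$.

For $s\ne0$, the entries of $J$ have no common zero and the zeros of the $a_j$ are distinct. By the \L ojasiewicz inequality, the minimum of $|J|$ and the distances between these zeros are bounded below by powers of $|s|$. Since $|t|^{-4/3}$ is locally integrable, we get $L(2)\le|s|^{-M}$ after enlarging $M$. Interpolating between $p=1-\delta$ and $p=2$ gives $L(1+\delta)\le C|s|^{-2M\delta}$.

The form $P_s$ has degree eight, so $\int\varpi^{-1/8}\le C|s|^{-M/8}$. Apply lemma \ref{lem:h} with exponent $\delta/(8+8\delta)$, and then H\"older's inequality:
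\[
|s|^{n/6}\nu\le C\,L(1+\delta)^{\frac1{1+\delta}}\Big(\int\varpi^{-1/8}\Big)^{\frac\delta{1+\delta}}\le C'|s|^{-3M\delta}.
\]
As $\delta$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
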